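# STATIONARITY, MOMENTS AND TAILS OF THRESHOLD AR–ARCH MODELS

Claude

*Autonomous unpublished manuscript*

Threshold AR–ARCH processes of arbitrary order are studied, some of whose regimes may be homoskedastic. Under a condition on the lags entering the volatility, a strictly stationary solution exists if and only if a Lyapunov exponent is negative, and it is then geometrically $\beta$-mixing. We give a necessary and sufficient condition for the existence of moments and obtain the exact order of the tails. This answers, for these models, a question of Cline and Pu. The analysis rests on a two-scale limit chain and on meromorphic continuation. Without the condition on the lags, stationarity is undecidable, even as a function of a single coefficient.

**1. Introduction.** The probabilistic theory of the models of Engle [10] and Bollerslev [3] rests on two theorems. A GARCH equation has a strictly stationary solution if and only if a Lyapunov exponent is negative [5], and this solution has power tails [1, 14]. Both proofs use a linear recursion with i.i.d. coefficients. In general no such recursion is available when the coefficients switch between regimes, as in the threshold models of Tong and Lim [22].

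Let $X_t=(\varepsilon_t,\dots,\varepsilon_{t-p+1})$. We consider the model

$$\varepsilon_t=a_j(X_{t-1})+\sigma_j(X_{t-1})\eta_t\qquad\text{if }X_{t-1}\in R_j.\tag{1.1}$$

The $\eta_t$ are i.i.d., and $\eta_t$ is independent of the past of the process. The regimes $R_1,\dots,R_J$ form a partition of $\mathbb R^p$, and the regime of $x$ is determined by the signs ($-$, $0$ or $+$) of finitely many affine functions $\ell(x)-c_\ell$. The linear forms $\ell$ are called *threshold forms*. The standard specification is

$$a_j(x)=\phi_{j0}+\sum_{i=1}^p\phi_{ji}x_i,\qquad \sigma_j^2(x)=\omega_j+\sum_{i=1}^p\alpha_{ji}x_i^2,\tag{1.2}$$

with $\omega_j>0$ and $\alpha_{ji}\ge0$. Saïdi and Zakoïan [19] studied the case

$$\varepsilon_t=\sigma_t\eta_t,\qquad \sigma_t^2=\omega+\alpha\varepsilon_{t-1}^2\mathbb 1_{\varepsilon_{t-1}^2>k\varepsilon_{t-2}^2}.\tag{1.3}$$

They found that it is stationary for every $\alpha$ when $k>0$, and they gave sufficient conditions for moments.

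The closest general results are those of Cline and Pu [8]; see also [7] for GARCH errors. They define a Lyapunov exponent and prove geometric ergodicity when it is negative and transience when it is positive. Their Assumption A.5 requires the mean or the volatility to be of order $\|x\|$ in every direction. This excludes (1.3), and also (1.2) with one regime, three autoregressive lags and one ARCH lag. They do not treat a zero exponent, and they ask whether the stationary law is regularly varying. The answer is known for $p=1$ [4, 6] and for models that can be rewritten as linear recursions, such as (1.2) with one regime and Gaussian noise [15, 16]. For other noise laws, even the exact stationarity region of the one-regime model is described as unknown in [24].

Our purpose is to prove analogues of the two GARCH theorems for (1.1). For specification (1.2), our assumption is that $\alpha_{j1}>0$ in every regime, or else that each regime has its own order $p_j\ge0$ with $\alpha_{j1},\dots,\alpha_{jp_j}>0$. We define an exponent $\gamma$ and a spectral radius $\rho(s)$, and prove the following for orders $s$ and $\kappa$ below the moment index of the noise:

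- A strictly stationary solution exists if and only if $\gamma<0$ (Theorem 3.1).
- It has a moment of order $s$ if and only if $\rho(s)<1$ (Theorem 3.2).
- If $\rho(\kappa)=1$, it is regularly varying and $P(|\varepsilon_t|>x)\sim Cx^{-\kappa}(\log x)^{d-1}$ for an integer $d\ge1$ (Theorem 3.3).

We also show that some restriction on the lags is unavoidable. In general, no algorithm can recognize stationarity (Theorem 4.1).

Our limit chain extends the collapsed chain of [8]. The new feature is that it keeps track of the coordinates that remain bounded while the others are large. Weighted transfer operators are classical for linear recursions [13, 14], and the comparison of a recursion with its homogeneous part goes back to Goldie [12]. The class of [8] allows more general perturbations of the homogeneous part than ours, so neither class contains the other.

Section 2 collects the results we borrow. Section 3 introduces the limit model and treats stationarity, moments and tails. Section 4 proves the undecidability result.

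**2. Some Markov chain and spectral results.** We write $\|x\|=\max_i|x_i|$, and $a(x),\sigma(x)$ for $a_j(x),\sigma_j(x)$ when $x\in R_j$. Suppose that $a$ and $\sigma$ are locally bounded, that $\sigma$ is bounded away from zero, and that $\eta_t$ has a density which is bounded away from zero on compact sets. Then the $p$-step and $(p+1)$-step transition densities of $(X_t)$ are bounded below on compact sets. Hence the chain is Lebesgue-irreducible and aperiodic, and bounded sets are small. A strictly stationary solution exists if and only if there is an invariant probability $\pi$. In that case $\pi$ is unique and equivalent to Lebesgue measure.

We use two criteria from Meyn and Tweedie [17].

- If a small set $\mathcal A$ of positive measure has a return time $\tau_{\mathcal A}$ with $\sup_{x\in\mathcal A}E_x\tau_{\mathcal A}<\infty$, then $\pi$ exists (Theorem 10.4.10).
- Suppose that $E_x\|X_1\|^s\le C(1+\|x\|^s)$ and that
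$$E_x\|X_N\|^s\le\beta^N\|x\|^s+C\tag{2.1}$$
for some $s>0$, $N\ge1$ and $\beta\in(0,1)$. Then $V(x)=1+\sum_{i<N}\beta^{-i}E_x\|X_i\|^s$ satisfies a one-step geometric drift condition. By Theorem 15.0.1, the chain is $V$-geometrically ergodic and $E_\pi\|X_t\|^s<\infty$. The stationary chain is therefore $\beta$-mixing with geometric rate.

THEOREM 2.1. (i) ([20], *Appendix.*) *Let $T$ be a positive operator on a Banach lattice, with a compact power and spectral radius $\varrho>0$. There exist a nonzero vector $h\ge0$ and a nonzero positive functional $\nu$ such that $Th=\varrho h$ and $\nu T=\varrho\nu$.*

(ii) ([21].) *Let $(T_s)$ be an analytic family of compact operators on a connected open set. If $I-T_s$ is invertible at one point, then it is invertible outside a discrete set and its inverse is meromorphic.*

THEOREM 2.2. *Let $\mu$ be a finite measure on $(1,\infty)$, and suppose that $M(s)=\int x^s\mu(dx)$ has a finite abscissa of convergence $\kappa$.*

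(i) *The point $\kappa$ is a singularity of $M$.*

(ii) *Suppose that $\kappa>0$ and that $M$ extends holomorphically to a neighborhood of $\{\operatorname{Re}s\le\kappa\}$, except for a pole of order $d$ at $\kappa$. Then $\mu(x,\infty)\sim Cx^{-\kappa}(\log x)^{d-1}$ for some $C>0$.*

Part (i) is Landau's theorem ([23], Chapter II). For (ii), Delange's Tauberian theorem [9], applied to the nondecreasing function $A(t)=\int_{(1,e^t]}x^{\kappa+1}\mu(dx)$, gives $A(t)\sim C't^{d-1}e^t$. An integration by parts then yields the statement.

**3. Existence of stationary solutions.** The following assumptions hold throughout this section.

ASSUMPTION A. *The density $f$ of $\eta_t$ has bounded variation and is bounded away from zero on compact sets. Also, $E\eta_t=0$ and $E\eta_t^2=1$.*

We set $s_\infty=\sup\{s:E|\eta_t|^s<\infty\}\in[2,\infty]$.

ASSUMPTION B. *The functions $a_j,\sigma_j$ are measurable and $\inf\sigma_j>0$. There are Lipschitz functions $a_j^*,\sigma_j^*$, positively homogeneous of degree one, such that $a_j-a_j^*$ and $\sigma_j-\sigma_j^*$ are bounded. For some $c>0$, one of the following holds:*

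(B1) *$\sigma(x)\ge c|x_1|$ for all $x$.*

(B2) *For each $j$ there is $p_j\in\{0,\dots,p\}$ such that $a_j$ and $\sigma_j$ depend only on $x_1,\dots,x_{p_j}$, and $\sigma(x)\ge c\max_{i\le p_j}|x_i|$ on $R_j$.*

Under (B2), a regime with $p_j=0$ is homoskedastic. Model (1.3), with $\alpha>0$, satisfies (B2) with orders 1 and 0. If both conditions hold, we fix one of them.

3.1. *The limit model.* We describe the process started from $\lambda u+y$, as $\lambda\to\infty$. Under (B2), let $\mathcal Z$ be the set of pairs $z=(u,y)\in\mathbb R^p\times\mathbb R^p$ with $u\ne0$ and $u_iy_i=0$ for all $i$. The entry $i$ is called *large* if $u_i\ne0$ and *bounded* otherwise. Under (B1), $\mathcal Z$ contains only the pairs with all entries large. The states with a given set of large entries form a *stratum*. Through $x=u+y$, each stratum carries a Lebesgue measure.

For large $\lambda$, the point $\lambda u+y$ stays in a single regime $j=j^*(z)$. The *limit chain* $Z_t=(U_t,Y_t)$ moves from $z$ by dropping the last entry and inserting a new first entry, as follows:

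- If (B2) holds and $u_i=0$ for all $i\le p_j$, the new entry is bounded and equals $a_j(y)+\sigma_j(y)\eta$.
- Otherwise, it is large and equals $a_j^*(u)+\sigma_j^*(u)\eta$.

In the second case Assumption B gives $\sigma_j^*(u)\ge c|u_1|$ under (B1), and $\sigma_j^*(u)\ge c\max_{i\le p_j}|u_i|$ under (B2). The chain is *killed* when no large entry remains. All functions on $\mathcal Z$ are taken to be zero after killing and outside $\mathcal Z$. We denote the transition operator by $Q$. Each new entry has a conditional density, so for $n\ge p$ the law of $Z_n$ is absolutely continuous on each stratum.

The dynamics commutes with the scaling $u\mapsto\lambda u$. Hence, with $\bar z=(u/\|u\|,y)$, the process $(\bar Z_t)$ is a Markov chain on $\mathsf E=\{z\in\mathcal Z:\|u\|=1\}$. Define

$$\gamma=\sup_\nu\int E_z\log\|U_1\|\,\nu(dz),\tag{3.1}$$

where $\nu$ ranges over the invariant probabilities of $(\bar Z_t)$ on $\mathsf E$. Under such a $\nu$ there is no killing. We set $\gamma=-\infty$ if there is no such $\nu$. For $0\le s<s_\infty$, define

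$$\rho(s)=\lim_{n\to\infty}\Big(\sup_{z\in\mathsf E}E_z\|U_n\|^s\Big)^{1/n}.\tag{3.2}$$

The limit exists by submultiplicativity. We have $\rho(0)\le1$, and $\rho$ is log-convex by Hölder's inequality.

3.2. *Markov chain results.* In what follows, constants $C$ never depend on the initial state. Let $\mathcal F_t$ denote the past up to time $t$. For either chain, $(X_t)$ or $(Z_t)$, let $v_t$ be the entry created at time $t$ and $\sigma_t$ its conditional standard deviation. With $C_0$ a large constant, put

$$\xi_t=C_0(1+|\eta_t|)\max(1,\sigma_t/|v_t|),\qquad \Xi=\xi_1\cdots\xi_{2p},$$

with $\xi_t=1$ after killing. The conditional density of $v_t/\sigma_t$ is bounded by $\sup f$. By Hölder's inequality, for $0\le s<s_\infty$ and $\delta>0$ small enough,

$$E[\xi_t^{1/4}\mid\mathcal F_{t-1}]\le C,\qquad E[(1+|\eta_t|)^s\xi_t^\delta\mid\mathcal F_{t-1}]\le C.\tag{3.3}$$

The first lemma says that, whatever the initial state, at most two orders of magnitude are left after $2p$ steps.

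LEMMA 1. *For any initial state, there is an $\mathcal F_p$-measurable variable $\Gamma>0$ such that the following holds for $p<t\le2p$.*

(i) *For $(X_t)$, we have $\Gamma\ge1$, and each $t$ is either low or high. Here low means that $|\varepsilon_t|\le\Xi$, and high means that $\Gamma/\Xi\le1+|\varepsilon_t|\le\Gamma\Xi$ and $\sigma_t\ge\Gamma/\Xi$. Under* (B1), *each $t$ is high.*

(ii) *For $(Z_t)$, on the event of survival up to time $2p$, bounded entries satisfy $|v_t|\le\Xi$. Large entries satisfy $\Gamma/\Xi\le|v_t|\le\Gamma\Xi$ and $\sigma_t\ge\Gamma/\Xi$.*

PROOF. For $(X_t)$, put $m_t=1+|\varepsilon_t|$ and $o=1$. For $(Z_t)$, put $m_t=|v_t|$ if the entry is large, $m_t=0$ if it is bounded, and $o=0$. The values for $t\le0$ are read from the initial state. We decrease $c$ if necessary.

Under (B1), we have $\sigma_t\ge cm_{t-1}$ and
$$m_{t-1}/\xi_t\le m_t\le\xi_t\max(m_{t-1},\dots,m_{t-p}).$$
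The conclusion holds with $\Gamma=\max(m_1,\dots,m_p)$.

Under (B2), let $n_t$ be the order of the regime used at time $t$, and let $M_t=\max(o,m_{t-1},\dots,m_{t-n_t})$. Then $\sigma_t\ge cM_t$ and $M_t/\xi_t\le m_t\le\xi_tM_t$. Define $g_t=m_t$ for $t\le0$ and
$$g_t=\max(o,g_{t-1},\dots,g_{t-n_t}),\qquad t\ge1.$$
By induction, $M_t$ is within a factor $\xi_1\cdots\xi_{t-1}$ of $g_t$, and $m_t$ is within a factor $\xi_1\cdots\xi_t$ of $g_t$.

Let $\Gamma=\max(g_1,\dots,g_p)$. This is positive on the event of survival; when it vanishes we replace it by 1. It suffices to show that $g_t\in\{o,\Gamma\}$ for $t>p$. Clearly $g_t\le\Gamma$. If $g_t>o$, there is $t'<t$ such that $g_{t'}=g_t$ and $g_i\le g_t$ for all $i\in[t',t]$. Repeating this step until $t'\le0$ shows that $g_i\le g_t$ for $1\le i\le t$. Hence $g_t=\Gamma$.

It remains to consider a bounded entry of $(Z_t)$ created at a time $t\in(p,2p]$. By survival, the last large entry before it was created at a time $t'\ge1$. The entries created in $(t',t]$ are bounded, so each of them is computed from earlier entries of this interval only. Thus $1+|v_t|\le\xi_{t'+1}\cdots\xi_t$. $\square$

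Fix $1\le s_1<s_2<s_\infty$ and $q>1$ with $qs_1<s_2$. The number $s_1$ can be taken as close to $s_\infty$ as needed. Let $b>0$ be small, subject to finitely many conditions that involve only $s_1,s_2,q$ and $s_\infty$. On $\mathsf E$, set
$$w(z)=\Big(\min_{i:u_i\ne0}|u_i|\Big)^{-b}\ge1.$$
Let $\mathbb B$ be the space of complex measurable functions on $\mathsf E$ with finite norm $\|h\|=\sup|h|/w$. For $s$ in the strip $\mathcal S=\{-b\le\operatorname{Re}s\le s_1\}$, define

$$F_{s,h}(z)=\|u\|^sh(\bar z),\qquad P_sh(z)=E_zF_{s,h}(Z_1)\quad(z\in\mathsf E).$$

By scaling, $QF_{s,h}=F_{s,P_sh}$. We always write $r=\operatorname{Re}s$.

LEMMA 2. (i) *The operators $P_s$ are uniformly bounded on $\mathbb B$ for $s\in\mathcal S$, and they depend analytically on $s$ in the interior of $\mathcal S$.*

(ii) *$P_s^{4p}$ is compact. If $s$ is real and $\nu$ is a positive functional on $\mathbb B$, then $\nu P_s^{2p}$ is a finite measure.*

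(iii) *For $0\le s\le s_1$, we have $P_s^{2p}w\le C$, and the spectral radius of $P_s$ is $\rho(s)$.*

PROOF. Start from $z\in\mathsf E$. Then $\|U_1\|\le C(1+|\eta_1|)$, and the smallest modulus of a large entry is divided by at most $\xi_1$. Since $r+b\ge0$,

$$\|U_1\|^rw(\bar Z_1)\le Cw(z)(1+|\eta_1|)^{s_1+b}\xi_1^b.\tag{3.4}$$

By (3.3), the random factor on the right has a bounded $q$th moment. This gives the uniform bound. Each function $s\mapsto P_sh(z)$ is analytic, and Cauchy's estimates then give analyticity in operator norm.

For (ii), let $K_nh(z)=E_z[F_{s,h}(Z_{2p});\,\Xi\le n]$. Iterating (3.4) and using Hölder's inequality, we get
$$\|P_s^{2p}-K_n\|\le C\sup_zP_z(\Xi>n)^{1-1/q}\longrightarrow0.$$
Condition on $\mathcal F_p$ and divide the large entries of $Z_{2p}$ by $\Gamma$. By Lemma 1, on $\{\Xi\le n\}$ the resulting vector has a density at most $C_n$ on each stratum. Its large entries have moduli in $[1/n,n]$ and its bounded entries have moduli in $[0,n]$. Let $\mu_n$ be the image under $z\mapsto\bar z$ of Lebesgue measure on this set. Then $\mu_n$ is finite, $w$ is bounded $\mu_n$-a.e., and $K_n$ has a density with respect to $\mu_n$ of modulus at most $C_nw(z)$.

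It follows that the natural map $\mathbb B\to L^2(\mu_n)$ is bounded, that $K_n$ is Hilbert–Schmidt on $L^2(\mu_n)$, and that $K_n:L^2(\mu_n)\to\mathbb B$ is bounded. So $K_n^2$ is compact on $\mathbb B$, and so is its norm limit $P_s^{4p}$. For real $s$ and positive $\nu$, the functionals $\nu K_n$ are measures dominated by multiples of $\mu_n$. They increase to $\nu P_s^{2p}$, which is therefore a measure.

For (iii), Lemma 1 gives $w(\bar Z_{2p})\le\Xi^{2b}$. Also, $\|U_{2p}\|\le C\prod_{t\le2p}(1+|\eta_t|)$. Hence $P_s^{2p}w\le C$, by (3.3). The inequalities $P_s^{n+2p}w\le CP_s^n1$ and $P_s^{n+2p}1\le C\|P_s^n\|$ now identify the spectral radius. $\square$

The limit chain may be reducible or periodic. The next lemma requires no information on its classes.

LEMMA 3. *Let $s\in\mathcal S$ be nonreal, with $r\ge0$ and $\rho(r)\le1$. Then $I-P_s$ is invertible. Moreover, in the interior of $\mathcal S$, the operator $I-P_s$ is invertible outside a discrete set and its inverse is meromorphic.*

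PROOF. Suppose that $P_s^{4p}h=h$ with $h\neq0$. Put $g=|h|$, $A=\{g>0\}$ and $T=\mathbb 1_AP_r^{4p}\mathbb 1_A$. The operator $T$ is positive and compact. Since $g\le Tg$ and $\rho(r)\le1$, its spectral radius is 1. By Theorem 2.1(i) and Lemma 2(ii), there is a nonzero measure $\nu$, carried by $A$, such that $\nu T=\nu$. Then $\nu(Tg-g)=0$, so $Tg(z)=g(z)$ for some $z\in A$. With $F=F_{s,h}$, this reads
$$|E_zF(Z_{4p})|=E_z|F(Z_{4p})|>0.$$
Hence the nonzero values of $F(Z_{4p})$ almost surely have one fixed argument.

But $F(\lambda u,y)=\lambda^sF(u,y)$, and $s$ is not real. So the set on which $F$ is nonzero and has this argument meets each ray $\{(\lambda u,y):\lambda>0\}$ in a countable set. It is thus Lebesgue-null, which contradicts the absolute continuity of the law of $Z_{4p}$.

By the Fredholm alternative, $I-P_s^{4p}$ is invertible. Therefore so is $I-P_s$, with inverse
$$(I+P_s+\dots+P_s^{4p-1})(I-P_s^{4p})^{-1}.$$
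This applies to purely imaginary $s\ne0$, because $\rho(0)\le1$. Theorem 2.1(ii) gives the last assertion. $\square$

LEMMA 4. *We have $\gamma<0$ if and only if $\rho(s)<1$ for some $s\in(0,s_\infty)$.*

PROOF. If $\nu$ is invariant, then $\nu(w)=\nu(P_0^{2p}w)<\infty$. Also, $E_z\big|\log\|U_1\|\big|\le b^{-1}(P_b1+P_{-b}1)(z)\le Cw(z)$. So the integrals in (3.1) are finite. Jensen's inequality, applied to $\|U_n\|^s$ under $\nu$, gives $s\gamma\le\log\rho(s)$. This proves one implication.

Now suppose that $\rho(s)\ge1$ for all $s\in(0,s_1]$. There are probability measures $\nu_s$ with $\nu_sP_s=\rho(s)\nu_s$, and $\nu_s(w)\le C$ by Lemma 2(iii). Since $P_01\le1$,

$$0\le\rho(s)-1\le\nu_s(P_s1-P_01)=O(s)\qquad\text{as }s\downarrow0.\tag{3.5}$$

Hence $\nu_s=\nu_sP_0^{4p}+O(s)$ in the dual of $\mathbb B$. The adjoint of $P_0^{4p}$ is compact, so $\nu_s$ converges in norm along some sequence $s\downarrow0$. The limit $\nu$ is a probability with $\nu P_0=\nu$. Dividing (3.5) by $s$ and passing to the limit gives $\int E_z\log\|U_1\|\,\nu(dz)\ge0$. Thus $\gamma\ge0$. $\square$

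We now compare the two chains. For $x\in\mathbb R^p$, define $Lx=(u,y)$ by
$$u_i=x_i\mathbb 1_{|x_i|>\|x\|^{1/2}},\qquad y=x-u.$$
If $Lx\in\mathcal Z$, then $\|u\|=\|x\|>1$ and $w(\overline{Lx})\le\|x\|^{b/2}$. Hence

$$|F_{s,h}(Lx)|\le\|h\|\,\|x\|^{r+b/2}\,\mathbb 1_{\|x\|>1}.\tag{3.6}$$

Let $\lambda_0$ be a large constant. We call $x$ *good* if $\lambda=\|x\|\ge\lambda_0$ and the following conditions hold:

(G1) Each coordinate satisfies $|x_i|\ge\lambda^{3/4}$ or, under (B2) only, $|x_i|\le\lambda^{1/4}$.

(G2) Each threshold form $\ell$ that involves a coordinate with $|x_i|\ge\lambda^{3/4}$ satisfies $|\ell(x)|\ge\lambda^{1/2}$.

Set $\Delta(x)=\|y\|$ if $x$ is good and $\Delta(x)=\|x\|$ otherwise. A good $x$ has $Lx\in\mathcal Z$, so that

$$\|x\|^s\le F_{s,1}(Lx)+\Delta(x)^s,\qquad s>0.\tag{3.7}$$

The one-step error is
$$D_sh(x)=E_xF_{s,h}(LX_1)-F_{s,P_sh}(Lx).$$

LEMMA 5. *Let $e_r(x)=(1+\|x\|)^{r-b}+(1+\Delta(x))^{r+b}$. For all $s\in\mathcal S$, $h\in\mathbb B$ and $x\in\mathbb R^p$,*

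$$|D_sh(x)|\le C\|h\|e_r(x),\qquad E_xe_r(X_{2p})\le C(1+\|x\|)^{(r-b)^+}.\tag{3.8}$$

PROOF. Take $\|h\|\le1$ and write $F=F_{s,h}$. By (3.4) and (3.6), the variables $F(LX_1)$ under $P_x$ and $F(Z_1)$ under $P_{Lx}$ have $L^q$ norms at most $C(1+\|x\|)^{r+b}$. This proves the first inequality when $x$ is not good.

Let $x$ be good, with $\lambda=\|x\|$. By (G1) and (G2), its regime is $j=j^*(Lx)$. If the limit chain is killed at the next step, then $\|X_1\|\le C(1+\|y\|)(1+|\eta_1|)$. In this case (3.6) gives $|D_sh(x)|\le C(1+\Delta(x))^{r+b}$.

Suppose that it is not killed. If the new entry is bounded, it has the same law for both chains. If it is large, then $\sigma_j^*(u)\ge c\lambda^{3/4}$ and
$$|a_j(x)-a_j^*(u)|+|\sigma_j(x)-\sigma_j^*(u)|\le C\lambda^{1/4}.$$
The total variation distance between the laws of $\eta$ and $m+\tau\eta$ is $O(\theta^{1/2})$, where $\theta=|m|+|\tau-1|$ is small. Indeed, since $f$ has bounded variation, the two densities differ by $O(R\theta)$ in $L^1[-R,R]$ for $R\ge1$. The mass outside this interval is $O(R^{-2})$, and we may take $R=\theta^{-1/2}$. So in both cases the chains can be coupled in such a way that $X_1=U_1+Y_1$ outside an event of probability $O(\lambda^{-1/4})$.

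Outside a further event of probability $O(\lambda^{-1/64})$, the variable $\xi_1$ of the limit chain is at most $\lambda^{1/16}$. The large entries of $Z_1$ then have moduli in $[c\lambda^{11/16},C\lambda^{17/16}]$, and its bounded entries have moduli at most $C\lambda^{5/16}$. This implies that $LX_1=Z_1$. By Hölder's inequality,
$$|D_sh(x)|\le C\lambda^{r+b-(1-1/q)/64}\le C\lambda^{r-b}$$
for $b$ small. The first inequality is proved.

For the second, we first show that, with $\delta=1/100$,

$$\sup_xE_x(1+\Delta(X_{2p}))^\delta<\infty.\tag{3.9}$$

Write $\Delta=\Delta(X_{2p})$ and $\lambda=\|X_{2p}\|$, and apply Lemma 1(i). If $\Xi>\Gamma^{1/20}$, or if there is no high time, then $\Delta\le\Xi^{21}$. Otherwise, $\Gamma^{19/20}\le1+\lambda\le\Gamma^{21/20}$. If moreover $\lambda\ge\lambda_0$, then (G1) holds and the large entries are those created at high times. In this case $\Delta\le\Xi$ unless (G2) fails.

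Suppose that (G2) fails for $\ell$, and let $t$ be the latest high time involved in $\ell$. The later entries involved in $\ell$ have moduli at most $\Gamma^{1/20}$. Hence $\varepsilon_t$ lies in an $\mathcal F_{t-1}$-measurable interval of length $C\Gamma^{21/40}$, while $\sigma_t\ge\Gamma^{19/20}$. For each of the finitely many pairs $(\ell,t)$, this has probability at most $C\Gamma^{-17/40}$ given $\mathcal F_p$. Also, $\Delta>R$ forces $\Gamma^{21/20}>R$. Thus, for $R>\lambda_0$,
$$P_x(\Delta>R)\le P_x(\Xi^{21}>R)+CR^{-17/42}\le CR^{-1/84},$$
and (3.9) follows.

If $r+b\le\delta$, then (3.9) bounds $E_x(1+\Delta)^{r+b}$. Otherwise, write $r+b=\theta\delta+(1-\theta)s_2$. For $b$ small, $\theta\ge(s_2-s_1)/(2s_2)$ and $\theta\delta\ge2b$. Since $\Delta\le\|X_{2p}\|$, Hölder's inequality gives
$$E_x(1+\Delta)^{r+b}\le C(1+\|x\|)^{(1-\theta)s_2}\le C(1+\|x\|)^{r-b}.$$
The other term of $e_r$ is bounded directly, using the linear growth of $a$ and $\sigma$. $\square$

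3.3. *Strict stationarity and $\beta$-mixing.* We can now state the criterion for stationarity.

THEOREM 3.1. *Under Assumptions* A *and* B, *model* (1.1) *has a strictly stationary solution if and only if $\gamma<0$. This solution is unique in law and $\beta$-mixing with geometric rate, and $E|\varepsilon_t|^s<\infty$ for some $s>0$.*

REMARK 1. In particular, there is no stationary solution when $\gamma=0$. Nor can a stationary solution fail to have a fractional moment.

REMARK 2. Under (B1), the chain $(\bar Z_t)$ is irreducible and is never killed. It has a single invariant probability, and $\gamma$ is given by the formula of Cline and Pu [8]. Under (B2), the exponent can be determined by a stratum in which some entries are bounded; see Example 2.

The proof requires three lemmas.

LEMMA 6. *Let $0<s\le s_1$ and $\beta>\rho(s)$. Then* (2.1) *holds for some $N$ and $C$.*

PROOF. Put $F_i=F_{s,P_s^i1}$. For $t\ge2p$, Lemma 5 and the Markov property give
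$$E_xF_i(LX_{t+1})\le E_xF_{i+1}(LX_t)+C_{i,t}(1+\|x\|)^{(s-b)^+}.$$
Starting from (3.7) and applying this inequality $n$ times, we obtain
$$E_x\|X_{n+2p}\|^s\le C\Big(\sup_{\mathsf E}P_s^n1\Big)(1+\|x\|)^s+C_n(1+\|x\|)^{(s-b)^+},$$
where $C$ does not depend on $n$. By (3.2), it suffices to take $N=n+2p$ with $n$ large. $\square$

LEMMA 7. *Suppose that $\pi$ exists. If $0<s\le s_1$ and $\rho(s)>1$, then $E_\pi\|X_t\|^s=\infty$.*

PROOF. Write $\rho=\rho(s)$. Let $h\ge0$ be a nonzero solution of $P_sh=\rho h$; it is bounded, by Lemma 2(iii). Put $F=F_{s,h}$ and
$$H_n(x)=\rho^{-n}E_xF(LX_n).$$
Let $s'=(s-b)^+$. By log-convexity and $\rho(0)\le1$, we can choose $\beta$ with $\max(1,\rho(s'))<\beta<\rho$. Lemma 6 implies that $E_x(1+\|X_n\|)^{s'}\le C\beta^n(1+\|x\|)^{s'}$ for all $n$. Since $H_{n+1}(x)-H_n(x)=\rho^{-n-1}E_xD_sh(X_n)$, summing (3.8) gives

$$H_n(x)\ge H_{2p}(x)-C(1+\|x\|)^{s'},\qquad n\ge2p.\tag{3.10}$$

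Next, for each $n$ and each $z=(u,y)\in\mathcal Z$, as $\lambda\to\infty$ through the integers,

$$\liminf\lambda^{-s}E_{\lambda u+y}F(LX_n)\ge Q^nF(z)=\rho^nF(z).\tag{3.11}$$

For $n=0$, this holds because $L(\lambda u+y)=(\lambda u,y)$ for large $\lambda$. For the induction step, note that the regime of $\lambda u+y$ is eventually $j^*(z)$. If the new entry of the limit chain is bounded, then $\varepsilon_1$ has exactly its law. If it is large, then the density of $\varepsilon_1/\lambda$ converges almost everywhere to its density. In both cases, Fatou's lemma completes the induction.

Suppose that $E_\pi\|X_t\|^s<\infty$. Then $\sum_nH_n$ is $\pi$-integrable, so $H_n\to0$ outside a Lebesgue-null set $\mathcal N$. Since $F=\rho^{-p}Q^pF$, the set $\{F>0\}$ has positive Lebesgue measure in some stratum. We can therefore choose $z$ with $F(z)>0$ such that $\lambda u+y\notin\mathcal N$ for all integers $\lambda\ge1$. By (3.10), $H_{2p}(\lambda u+y)=O(\lambda^{s'})$. This contradicts (3.11). $\square$

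LEMMA 8. *Suppose that $\pi$ exists and that $s^*=\sup\{s\ge0:E_\pi\|X_t\|^s<\infty\}$ is less than $s_1$. For $g$ bounded on $\mathsf E$, the function*
$$M_g(s)=E_\pi F_{s,g}(LX_t),\qquad\operatorname{Re}s<s^*,$$
*extends meromorphically to $\{\operatorname{Re}s<\min(s^*+b,s_1)\}$. It can have poles only where $I-P_s$ is not invertible. Moreover, $M_1$ has a pole at $s^*$.*

PROOF. Let $\mathcal O=\{-b<r<\min(s^*+b,s_1)\}$. By stationarity and (3.8),

$$E_\pi e_r(X_t)\le CE_\pi(1+\|X_t\|)^{(r-b)^+}<\infty,\qquad s\in\mathcal O.\tag{3.12}$$

This holds even if $s^*=0$. Hence $\Lambda_s(h)=E_\pi D_sh(X_t)$ defines a bounded functional on $\mathbb B$, which depends analytically on $s\in\mathcal O$.

For $-b<r<-b/2$, the function $F_{s,h}\circ L$ is bounded, by (3.6). Stationarity then gives
$$E_\pi F_{s,h-P_sh}(LX_t)=\Lambda_s(h).$$
Taking $h=(I-P_s)^{-1}g$, we obtain

$$M_g(s)=\Lambda_s\big((I-P_s)^{-1}g\big)\tag{3.13}$$

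on this substrip, outside a discrete set. By Lemma 3, the right-hand side is meromorphic on $\mathcal O$. This gives the continuation.

By (3.7) and (3.12), the abscissa of convergence of $M_1$ is exactly $s^*$. Theorem 2.2(i) shows that $s^*$ is a singularity, and hence a pole. $\square$

PROOF OF THEOREM 3.1. If $\gamma<0$, then Lemmas 4 and 6 give (2.1) with $\beta<1$. All the stated properties follow from Section 2.

Conversely, suppose that $\pi$ exists. If $s^*=0$, then $M_1$ has a pole at 0. This is impossible, because $0\le M_1(s)\le1$ for $s<0$. So $s^*>0$.

Let $\bar s=\min(s^*,s_\infty)$. By Lemma 7, $\rho\le1$ on $(0,\bar s)$. If $\rho$ took the value 1 in this interval, log-convexity would force $\rho=1$ on the whole interval. Then $I-P_s$ would fail to be invertible on an interval, contrary to Lemma 3. Therefore

$$\rho(s)<1\qquad\text{for }0<s<\bar s,\tag{3.14}$$

and $\gamma<0$ by Lemma 4. $\square$

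3.4. *Moments and tails.* The same lemmas determine which moments are finite.

THEOREM 3.2. *Let $0<s<s_\infty$. Under Assumptions* A *and* B, *model* (1.1) *has a strictly stationary solution with $E|\varepsilon_t|^s<\infty$ if and only if $\rho(s)<1$.*

PROOF. Sufficiency follows from Lemma 6. Conversely, a finite moment of order $s$ implies that $s\le s^*$. If $s=s^*$, then the pole of $M_1$ and monotone convergence give $E_\pi\|X_t\|^{s}=\infty$. So $s<s^*$, and (3.14) applies. $\square$

THEOREM 3.3. *Under Assumptions* A *and* B, *suppose that $\gamma<0$ and that $\rho(s)\ge1$ for some $s\in(0,s_\infty)$. Then $\rho(\kappa)=1$ for a unique $\kappa\in(0,s_\infty)$. There are an integer $d\ge1$ and a constant $C>0$ such that the stationary solution satisfies*

$$P(|\varepsilon_t|>x)\sim Cx^{-\kappa}(\log x)^{d-1},\qquad x\to\infty.$$

*The vector $X_t$ is regularly varying with index $\kappa$. That is, for some probability $\Theta$ on the unit sphere and all $\lambda>0$,*

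$$\frac{P(\|X_t\|>\lambda x,\ X_t/\|X_t\|\in\cdot\,)}{P(\|X_t\|>x)}\longrightarrow\lambda^{-\kappa}\Theta\qquad\text{weakly}.$$

*If 1 is an algebraically simple eigenvalue of $P_\kappa$, then $d=1$. This is always the case under* (B1).

REMARK 3. Under (B1), we have $\rho(s)\ge(c/2)^sE|\eta_1-\eta_2|^s$ for $s\ge1$, since $E|m+\eta_1|^s\ge2^{-s}E|\eta_1-\eta_2|^s$ for every $m$. So $\kappa$ exists if $s_\infty=\infty$ or $E|\eta_t|^{s_\infty}=\infty$. With Gaussian or Student noise, every stationary model satisfying (B1) thus has an exact Pareto tail.

PROOF OF THEOREM 3.3. By Theorem 3.2 and its proof, $\kappa:=s^*$ is less than $s_\infty$, $\rho<1$ on $(0,\kappa)$ and $\rho(\kappa)\ge1$. Being log-convex and positive at $\kappa$, the function $\rho$ is positive and continuous on $(0,s_\infty)$. Hence $\rho(\kappa)=1$, and $\rho>1$ to the right of $\kappa$.

Take $s_1>\kappa$, and let $d$ be the order of the pole of $M_1$ at $\kappa$. For a Borel subset $A$ of the unit sphere, let $g(z)=1+\mathbb 1_A(u)$. Since $M_1\le M_g\le2M_1$ on $(0,\kappa)$, the function $M_g$ also has a pole of order $d$ at $\kappa$. By Lemmas 3 and 8, it has no other pole on the line $\operatorname{Re}s=\kappa$. Theorem 2.2(ii) gives
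$$E[g(\overline{LX_t});\,LX_t\in\mathcal Z,\ \|X_t\|>x]\sim C_Ax^{-\kappa}(\log x)^{d-1},\qquad C_A>0.$$
By (3.12), $\Delta(X_t)$ has a moment of order greater than $\kappa$. So the event $\{LX_t\notin\mathcal Z,\ \|X_t\|>x\}$ has probability $o(x^{-\kappa})$.

Taking $A=\varnothing$ gives the tail of $\|X_t\|$. Letting $A$ vary shows that, with $LX_t=(u,y)$, the law of $u/\|u\|$ given $\|X_t\|>x$ converges on every Borel set. The limit $\Theta$ is a probability, by the Vitali–Hahn–Saks theorem. The vectors $u/\|u\|$ and $X_t/\|X_t\|$ differ by at most $\|X_t\|^{-1/2}$, and regular variation follows. Consequently,
$$\frac{P(|\varepsilon_t|>x)}{P(\|X_t\|>x)}\longrightarrow\int|\theta_1|^\kappa\,\Theta(d\theta).$$
This limit is at least $1/p$, by stationarity.

Suppose that the eigenvalue 1 of $P_\kappa$ is simple. Near $\kappa$, it extends to an analytic simple eigenvalue of $P_s$. For real $s$ this eigenvalue equals $\rho(s)$, because $\rho$ is continuous and $\rho(s)$ belongs to the spectrum. Convexity and (3.14) give $\rho'(\kappa)>0$. Hence $(I-P_s)^{-1}$ has a simple pole at $\kappa$, and $d=1$ by (3.13).

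Finally, under (B1), all the measures $P_\kappa^p(z,\cdot)$ are equivalent to surface measure on $\mathsf E$. Let $h$ and $\nu$ be given by Theorem 2.1(i). Then $h>0$, and $\nu$ is equivalent to surface measure. Let $g$ be real, with $P_\kappa g=g$ and $\nu(g)=0$. The inequality $|g|\le P_\kappa^p|g|$ is an equality $\nu$-a.e., so $g$ has a constant sign a.e. Hence $g=0$ a.e., and $g=P_\kappa^pg=0$. The eigenspace is thus spanned by $h$. Since $\nu(h)>0$, there is no Jordan block. $\square$

EXAMPLE 1. Consider (1.3) with $\alpha,k>0$. Let $A$ be the set of states from which the limit chain creates a large entry. Outside $A$, the chain is killed within two steps. From $A$, it remains in $A$ exactly when $\alpha\eta^2>k$. Hence $\gamma=-\infty$, which explains the unrestricted stationarity found in [19]. Moreover, $P_s^3$ has rank one, with range spanned by $|u_1|^s\mathbb 1_A$, and
$$\rho(s)=E\big[(\alpha\eta_t^2)^{s/2}\,\mathbb 1_{\alpha\eta_t^2>k}\big].$$
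The tail is Pareto, with index given by $\rho(\kappa)=1$, whenever this equation has a root in $(0,s_\infty)$. For Gaussian noise and $k=3$, the variance is finite up to $\alpha\approx1.64$, whereas the condition of [19] is $\alpha<1$.

EXAMPLE 2. A homoskedastic regime does not always stabilize the process. Let $\alpha_1,\alpha_2,k>0$ and
$$\sigma_t^2=\omega+(\alpha_1\varepsilon_{t-1}^2+\alpha_2\varepsilon_{t-2}^2)\mathbb 1_{\varepsilon_{t-1}^2\le k\varepsilon_{t-2}^2}.$$
From any state with two large entries, the limit chain leaves that stratum within two steps with positive probability. It then alternates forever between bounded and large entries, and $\|U_t\|$ is multiplied by $\sqrt{\alpha_2}\,|\eta|$ every two steps. So $\gamma=\frac14E\log(\alpha_2\eta_t^2)$. The model is stationary if and only if $\alpha_2<\exp\{-E\log\eta_t^2\}$, whatever $\alpha_1$ and $k$ may be.

**4. Models with gaps in the lags.** Lemma 1 fails when a regime may skip a recent observation and use an older one. Many orders of magnitude can then coexist, and they can be made to carry out a computation. The use of counter machines in stability problems comes from Blondel et al. [2] and Gamarnik [11]. Here the simulation has to withstand a Gaussian multiplicative noise at every step.

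THEOREM 4.1. *There exist an order $p$, lags $i_1,\dots,i_J$, nonnegative integers $\alpha_2,\dots,\alpha_J$, and regimes $R_1,\dots,R_J$ defined by comparisons of the forms $|x_i|>|x_{i'}|$, $|x_i|>1$ and $x_i>0$, with the following property. For the model*
$$\varepsilon_t=\sigma_t\eta_t,\qquad\sigma_t^2=1+\alpha_j\varepsilon_{t-i_j}^2\quad\text{if }X_{t-1}\in R_j,\qquad\eta_t\sim\mathcal N(0,1),$$
*the set of positive integers $\alpha_1$ for which a strictly stationary solution exists is not recursively enumerable.*

REMARK 4. In particular, stationarity cannot be equivalent to a condition $\gamma<0$ in which $\gamma$ is the infimum of a sequence computable from the coefficients. Thus no criterion of the type in [5] covers all threshold ARCH models.

Fix a two-counter machine for which the set of inputs $c\in\mathbb N$ leading to a halt, from counters $(c,0)$, is not recursive [18]. Each instruction $q\ne\mathsf{halt}$ adds $\delta_j(q)\in\{-1,0,1\}$ to counter $j$, without making it negative. It then selects the next instruction according to which counters are zero. We add an instruction $\mathsf{load}$, with $\delta_1=c$ and $\delta_2=0$, which is followed by the initial instruction.

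Cut time into blocks of $N$ dates. The positions in a block are called *slots* and are named
$$H,\ G_1,\ G_2,\ V,\ T,\ K_1,\ K_2,\ W_1,\dots,W_{19},\ \text{and }C_q\text{ for each instruction }q,$$
with $H$ first. The *value* of a slot is $\log_2\varepsilon_t^2$. A slot at date $t$ *copies with gain $g$* a slot at date $t'$ of the previous block if $\sigma_t^2=1+2^{7+g}\varepsilon_{t'}^2$. If the old value is $v$, the new value is then

$$v+7+g+\log_2\eta_t^2+\log_2(1+2^{-7-g-v}).\tag{4.1}$$

From a block we read the instruction $q$ for which $C_q$ is largest, the largest and smallest slots $W^+$ and $W^-$ among the $W_i$, and a *coin*, which is the sign of the observation in slot $H$. Ties are broken by a fixed rule. The next block is produced as follows, with gain 0 unless stated otherwise.

1. The slots $W_i,G_1,G_2,H$ copy themselves with gains $0,1,2,3$, respectively. The slot $V$ copies $G_2$ if $q=\mathsf{halt}$, and itself otherwise.
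2. If $T\le W^+$ and $q\ne\mathsf{halt}$, then $T$ copies itself with gain 1, each $K_j$ copies itself with gain $2\delta_j(q)$, and we set $q'=q$.
3. Otherwise, a *tick* ends: $T$ copies $W^-$ and the coin is consulted. If the coin is positive and $q\ne\mathsf{halt}$, each $K_j$ copies itself and $q'$ is the successor of $q$, counter $j$ being declared zero when $K_j<W^+$. If not, a new *trial* begins: each $K_j$ copies $W^-$ and $q'=\mathsf{load}$.
4. The slot $C_{q'}$ copies $G_1$, and the other $C$ slots copy $W_1$.

Only one coefficient depends on $c$. It is $\alpha_1=2^{7+2c}$, used for $K_1$ in rule 2 when $q=\mathsf{load}$.

A *free process* is one generated by these rules from $2N$ independent $\mathcal N(0,1)$ observations, with a fixed position of the blocks. Block 0 is the block containing the last of these observations.

LEMMA 9. *For a free process there are events $\Omega_n$, with $P(\Omega_n^c)=O(n^{-2})$, on which the following holds for all large $n$.*

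(i) *In blocks $2n$ to $6n$, all values exceed $n$, and each value of $H$ exceeds the values of the other slots in the same and neighboring blocks.*

(ii) *If the machine does not halt, then $V<G_1$ in block $5n$.*

(iii) *If it halts, then $V>G_1$ in every block $m$ with $3n<m\le7n/2$.*

PROOF. Constants may depend on $c$. Let $\mu=E\log_2\eta_t^2$, which lies in $(-2,0)$. For a slot $I$, let $S_m(I)$ be the sum of the variables $\log_2\eta_t^2-\mu$ in this slot over blocks $1,\dots,m$. The coin of a block is independent of everything that decides whether it is consulted. So the consulted coins are i.i.d. and fair. Let $\Omega_n$ be the event on which:

(a) All values in block 0 have modulus at most $n^{0.01}$.

(b) $|S_{m'}(I)-S_m(I)|\le n^{0.01}(m'-m)^{1/2}$ for all $I$ and all $0\le m<m'\le6n$.

(c) $\max_iS_m(W_i)-\min_iS_m(W_i)\ge n^{1/3}$ for $n\le m\le6n$.

(d) The first $6n+1$ consulted coins contain no positive run longer than $n^{0.01}$. If the machine halts after $\tau$ instructions, then any $\lceil n^{1/3}\rceil$ consecutive ones among them contain a negative coin followed by $\tau+1$ positive coins.

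The variable $\log_2\eta_t^2$ has exponential tails. By Bernstein's inequality and union bounds, (a), (b) and (d) fail with probability smaller than any power of $1/n$. By the Berry–Esseen theorem, $S_m(W_i)$ falls in a given interval of length $2n^{1/3}$ with probability $O(n^{-1/6})$ when $m\ge n$. Hence (c) fails with probability $O(n\cdot n^{-18/6})=O(n^{-2})$.

We now work on $\Omega_n$, with blocks $m\le6n$. When a value is traced back through successive copies, the slot changes at most once. All gains are at least $-2$, so each value in block $m$ is at least
$$3m-n^{0.01}-2n^{0.01}\sqrt m\ge2m-2n^{0.02}.$$
The last terms in (4.1) therefore have sum $O(n^{0.04})$, and their sum after block $n$ is $O(1)$.

Subtract $(7+\mu)m$ from the values of block $m$. Each value is now the sum of the gains along its line of copies, plus $O(n^{0.51})$. Up to this error, the slots $W_i,G_1,G_2,H$ have values $0,m,2m,3m$, and
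$$T\ge0,\qquad V\le2m,\qquad C_q\le m.$$
Consequently, from block $n$ on, the instruction read is the instruction $q'$ chosen in the previous block. By (c), we also have $W^+-W^-\ge n^{1/3}/2$ from block $n$ on.

Since $T$ gains 1 per block under rule 2, each tick lasts $O(n^{0.51})$ blocks. By (d), each trial lasts fewer than $n^{0.54}$ blocks.

Consider a trial that begins after block $n$, and let $u$ be the value of $W^+-W^-$ at its start. By (b), the noise accumulated by any slot during the trial is $O(n^{0.28})$. So $W^+$ and $W^-$ are constant up to this error, and each tick lasts $u+O(n^{0.28})$ blocks. There are at most $n^{0.01}+1$ ticks. By induction, at the end of each tick,
$$K_j-W^+=(2c_j-1)u+O(n^{0.29}),$$
where $c_j$ is the content of counter $j$ in the true computation. Indeed, since $u\ge n^{1/3}/2$, this relation makes the next zero test correct. The trial thus follows the true computation.

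Every block $m\ge2n$ belongs to such a trial. In these blocks $T$, $K_1$ and $K_2$ are $O(n^{0.54})$, and (i) follows.

If the machine does not halt, then $\mathsf{halt}$ is not read in blocks $2n$ to $6n$. In block $5n$ we then have $V\le4n+O(n^{0.51})<G_1$, which is (ii).

If it halts, note that more than $n^{1/3}$ coins are consulted between blocks $2n$ and $3n$. By (d), $\mathsf{halt}$ is read in this range. Afterwards $V\ge4n-O(n^{0.51})$, which gives (iii). $\square$

PROOF OF THEOREM 4.1. The model must find the position of the blocks from the observations. Let $d_t$ be the date of the largest modulus among $\varepsilon_{t-N+1},\dots,\varepsilon_t$. Regarding $d_t$ as a slot $H$ determines the slot of date $t+1$ and the last complete block. This block lies within the last $2N$ dates. We say that there is an *alarm* at date $t$ if one of the following occurs:

- $|\varepsilon_t|\le1$;
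- $d_t-d_{t-1}$ is not a multiple of $N$;
- $V<G_1$ in the last complete block.

Set $\sigma_{t+1}=1$ if there is an alarm at one of the dates $t-2N+1,\dots,t$. Otherwise, define $\sigma_{t+1}$ by rules 1–4. This is a model of the required form, with $p=4N-1$.

Suppose that the machine halts on input $c$. The intervals $(3n,7n/2]$ cover all large integers. By Lemma 9 and the Borel–Cantelli lemma, a free process almost surely satisfies $|\varepsilon_t|\to\infty$, eventually has $d_t$ in slot $H$, and has only finitely many alarms. Hence there is a date $t_1$ such that, with positive probability, the free process obeys the recursion of the model after $t_1$ and tends to infinity. Its state $X_{t_1}$ has a density. So the model tends to infinity with positive probability from a set of states of positive Lebesgue measure. An invariant probability would be equivalent to Lebesgue measure, and therefore none exists.

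Suppose that the machine does not halt. Let $\mathcal A$ be the set of states with an alarm at the current date. From any $x\in\mathcal A$, the next $2N$ observations are $\eta_1,\dots,\eta_{2N}$. Unless one of these dates has an alarm, the model then coincides, up to the next alarm, with one of the $N$ free processes started from these observations. By Lemma 9(ii),
$$\sup_{x\in\mathcal A}P_x\big(\tau_{\mathcal A}>N(5n+4)\big)=O(n^{-2}).$$
Thus $\sup_{x\in\mathcal A}E_x\tau_{\mathcal A}<\infty$. The set $\mathcal A$ is small: on the event $\{|\eta_1|\le1,\dots,|\eta_p|\le1\}$, we have $X_p=(\eta_p,\dots,\eta_1)$ for every starting point in $\mathcal A$. By the first criterion of Section 2, a stationary solution exists.

The model with $\alpha_1=2^{7+2c}$ is therefore stationary if and only if the machine does not halt on input $c$. The set of such $c$ is not recursively enumerable, and the theorem follows. $\square$
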